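\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\jx}{\langle x\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Long range scattering for the Maxwell-Schr\"odinger system with large magnetic field data:\\ a short proof by fixed time estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Ginibre and Velo on modified wave operators for the Maxwell-Schr\"odinger system in three space dimensions, with small Schr\"odinger data and magnetic data of any size. The hypotheses, the convergence rates and the uniqueness class are unchanged. The construction uses two norms, both taken at fixed time, and rests on one Lipschitz estimate. The Strichartz bounds in the statement are deduced afterwards.
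\end{abstract}

\noindent AMS Classification: Primary 35P25. Secondary 35B40, 35Q40.

\noindent Key words: Maxwell-Schr\"odinger system, modified wave operators, long range scattering.

\section{Introduction}

The subject of this paper is the construction of solutions of the Maxwell-Schr\"odinger system in $\mathbb R^{3+1}$ with prescribed behaviour as $t\to+\infty$. In the Coulomb gauge the system reads
\begin{equation}\label{MS}
i\partial_tu=\cH(u,A)u,\qquad \Box A=j(u,A),\qquad \nabla\cdot A=0,
\end{equation}
where $u$ is complex valued, $A$ is a real vector field, and
\[
\cH(u,A)=-\tfrac12\nabla_A^2+g(|u|^2),\qquad j(u,A)=P\Im\bar u\nabla_Au .
\]
Here $\nabla_A=\nabla-iA$, $\Box=\partial_t^2-\Delta$, $g(\rho)=(4\pi|x|)^{-1}*\rho$, and $P$ is the orthogonal projection onto divergence free fields.

The potentials decay only as $t^{-1}$, so the asymptotic form of $u$ must carry a logarithmic phase. Two methods are available for such problems. The direct one goes back to Ozawa \cite{O} and was extended to the Hartree equation in \cite{GO}. Tsutsumi \cite{T} applied it to \eqref{MS} for small data under a support condition on the Fourier transform of the Schr\"odinger state, and Shimomura \cite{Sh} removed that condition. Ginibre and Velo \cite{GV} then allowed large magnetic data and much less regularity; see also their survey \cite{GVs}. The second method separates phase and amplitude \cite{GV1,GV2,GV3}. It reaches large Schr\"odinger data, but it is more involved, and for nonzero magnetic data it needs more regularity and again a support condition. It therefore does not contain the theorem of \cite{GV}, which is the one proved here.

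As in \cite{GV}, we look for $(u,A)=(u_a+v,A_a+B)$, where $(u_a,A_a)$ is an approximate solution, and we proceed in two steps.

\medskip\noindent\underline{Step 1} (Section 2). We solve for $(v,B)$, assuming decay estimates on $(u_a,A_a)$ and on the remainders
\[
R_1=i\partial_tu_a-\cH(u_a,A_a)u_a,\qquad R_2=\Box A_a-j(u_a,A_a).
\]
In \cite{GV} this step takes most of the paper. The equations are expanded into monomials, and a coupled system of inequalities is closed for seven seminorms, four of which are space time norms. We replace that argument by the following three observations.

(i) The $L^{4/3}$--$L^4$ decay estimate for the wave equation controls $B$ at each fixed time. No space time norm is then needed in the iteration.

(ii) In the norms that matter, $u_a$ and $A_a$ have size $t^{-3/4}$ and $t^{-1}$, and the corrections are smaller by a power of $t$. Every pair $(u,A)$ in the iteration thus decays like $(u_a,A_a)$, and there is no need to expand around the latter. Two exact identities give one Lipschitz estimate, which serves for the basic a priori bound, for the contraction and for uniqueness.

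(iii) With the potentials frozen, $u$ solves a homogeneous equation whose Hamiltonian is Lipschitz in time. Kato's theorem and Cook's argument \cite{C} then suffice for the linear theory.

\medskip\noindent\underline{Step 2} (Section 3). We check the assumptions of Step 1 for the asymptotic functions of \cite{GV}, which we now recall. Let $\omega=(-\Delta)^{1/2}$, $(D_0(t)f)(x)=f(x/t)$, $D=(it)^{-3/2}D_0(t)$, $M=\exp(ix^2/2t)$ and
\[
(Ef)(t)=\int_t^\infty\omega^{-1}\sin(\omega(s-t))f(s)\,ds .
\]
Given the data $(u_+,A_+,\dot A_+)$, let $w=Fu_+$ be the Fourier transform of $u_+$. Put $A_a=A_0+A_1$, with
\begin{equation}\label{Aa}
A_0=\cos\omega t\,A_++\omega^{-1}\sin\omega t\,\dot A_+,\qquad
A_1=E\big(t^{-3}D_0(t)Px|w|^2\big).
\end{equation}
By scaling, $A_1(t)=t^{-1}D_0(t)\widetilde A_1$ with $\widetilde A_1=A_1(1)$. Finally put
\begin{equation}\label{ua}
u_a=MDW,\qquad W=e^{-i\psi\ln t}w,\qquad \psi=g(|w|^2)-x\cdot\widetilde A_1 .
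\end{equation}

Besides these functions and the two step scheme, we take several devices from \cite{GV}: contracting only the $L^2\oplus L^4$ norm, reaching $H^2$ through $\partial_tv$, exploiting the symmetry of the current, and using the wave equation for $x\cdot A_0$. Contraction in a weak norm on a ball of a stronger one is due to Kato \cite{K2}. The use of fixed time $L^p$--$L^{p'}$ estimates to construct wave operators is also classical \cite{St1}.

We write $\|\cdot\|_r$ for the norm of $L^r(\mathbb R^3)$, $\|\cdot\,;Y\|$ for that of any other space $Y$, $\delta(r)=3/2-3/r$ and $\jx=(1+x^2)^{1/2}$. The Sobolev spaces are denoted by $W^k_r$ and $H^k$, and $H^{k,s}$ has the norm $\|\jx^s(1-\Delta)^{k/2}f\|_2$. Throughout,
\[
h(t)=t^{-1}(2+\ln t)^2,\qquad I=[T,\infty),\qquad J=[t,\infty).
\]
The space $X(I)$ consists of the pairs $(v,B)$ with $v\in\cC(I,H^2)\cap\cC^1(I,L^2)$ for which
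\begin{multline*}
\sup_{t\in I}h(t)^{-1}\Big(\|v(t);H^2\|+\|\partial_tv(t)\|_2+\|v;L^{8/3}(J,W^1_4)\|\\
+\|B;L^4(J,W^1_4)\|+\|\partial_tB;L^4(J,L^4)\|\Big)<\infty .
\end{multline*}
The result is Proposition 1.1 of \cite{GV}.

\begin{proposition}\label{main}
There is an absolute constant $\eps>0$ with the following property. Let $u_+\in H^{3,1}\cap H^{1,3}$ satisfy $\|w\|_3\le\eps$ and $\|xw\|_4\le\eps$. Let $A_+$ and $\dot A_+$ be divergence free, with
\begin{gather*}
\nabla^2A_+,\ \nabla\dot A_+,\ \nabla^2(x\cdot A_+),\ \nabla(x\cdot\dot A_+)\in W^1_1,\\
A_+,\ x\cdot A_+\in L^3,\qquad \dot A_+,\ x\cdot\dot A_+\in L^{3/2}.
\end{gather*}
Define $(u_a,A_a)$ by \eqref{Aa} \eqref{ua}. Then for some $T\ge1$ the system \eqref{MS} has exactly one solution such that $(v,B)=(u-u_a,A-A_a)\in X(I)$. Moreover $\nabla B,\partial_tB\in\cC(I,L^2)$, and for some $C$ depending on the data,
\begin{equation}\label{energy}
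\|\nabla B(t)\|_2+\|\partial_tB(t)\|_2\le Ct^{-3/2}(2+\ln t)^2\qquad(t\ge T).
\end{equation}
\end{proposition}

\begin{remark}
Step 1 is carried out in \cite{GV} for general rates $h$, down to almost $t^{-3/8}$. Observation (ii) requires a rate better than $t^{-3/4}$, so we do not recover that intermediate generality. It is not needed for Proposition \ref{main}. No lemma of \cite{GV} is used below.
\end{remark}

\section{The Cauchy problem with initial time at infinity}

The letter $c$ denotes absolute constants, and $C$ denotes constants depending only on the data. The symbol $\partial$ stands for any first derivative in space or time, and $k$ is $0$ or $1$. We begin with three classical linear results.

\begin{lemma}\label{classical}
(1) {\rm(\cite{K1}; see also \cite[Theorem 2.1]{SG})} Let $\cH(t)$, $t\in I$, be self-adjoint in $L^2$ with domain $H^2$, and locally Lipschitz in $t$ as an operator from $H^2$ to $L^2$. Then the equation $i\partial_tu=\cH u$, with data in $H^2$ at any time of $I$, has a unique solution in $\cC(I,H^2)\cap\cC^1(I,L^2)$.

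(2) {\rm\cite{Str,B,GVw}} $\|\omega^{-1}e^{i\omega t}f\|_4\le c|t|^{-1/2}\|f\|_{4/3}$.

(3) {\rm\cite{Y}} $\|v;L^{8/3}(J,L^4)\|\le c\|v(t)\|_2+c\|(i\partial_t+\frac12\Delta)v;L^1(J,L^2)\|$.
\end{lemma}

We recall the reason for (2). At frequency $\lambda$ the norm of $e^{i\omega t}$ from $L^1$ to $L^\infty$ is at most $c\lambda^2/|t|$. One interpolates with the $L^2$ bound and sums by the Littlewood-Paley inequality.

Since $\cH$ is symmetric, a solution $v\in\cC(I,H^2)\cap\cC^1(I,L^2)$ of $i\partial_tv=\cH v+f$ satisfies
\begin{equation}\label{L2}
\|v(t)\|_2\le\|v(s)\|_2+\int_t^s\|f\|_2\qquad(t\le s).
\end{equation}
The next lemma plays the same role for the wave equation.

\begin{lemma}\label{wave}
Let $\|f(t)\|_{4/3}\le C/t$ on $I$. Then $\Box Ef=f$ and
\begin{equation}\label{E}
\|\partial^kEf(t)\|_4\le c\int_t^\infty(s-t)^{-1/2}\|\nabla^kf(s)\|_{4/3}\,ds .
\end{equation}
Conversely, if $\Box B=f$ and the norms of $B$ and $\partial_tB$ in $L^4(J,L^4)$ are $O(h(t))$, then $B=Ef$.
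\end{lemma}

\begin{proof}
The first part follows from Lemma \ref{classical} (2), with $\|\omega f\|_{4/3}\le c\|\nabla f\|_{4/3}$ for the time derivative.

For the converse, fix $t$ and $\chi\in\cC_0^\infty$, and let $\theta(s)=\omega^{-1}\sin(\omega(s-t))\chi$. By Kirchhoff's formula, $\theta(s)$ and $\partial_s\theta(s)$ are $O(1/s)$ and are supported in a shell of volume $O(s^2)$. They are therefore $O(s^{1/2})$ in $L^{4/3}$. Green's formula gives
\[
\langle\chi,B(t)\rangle=\int_t^\tau\langle\theta,f\rangle\,ds+\langle\partial_s\theta,B\rangle(\tau)-\langle\theta,\partial_sB\rangle(\tau).
\]
The average of the last two terms over $\tau\in[n,n+1]$ is $O(n^{1/2}h(n))$, which tends to zero.
\end{proof}

Both \eqref{L2} and \eqref{E} will be estimated through the operator
\[
(Sm)(t)=\int_t^\infty\big(s(s-t)\big)^{-1/2}m(s)\,ds ,
\]
whose kernel dominates $s^{-1}$ and $t^{1/4}(s-t)^{-1/2}s^{-3/4}$. The function $h$ is nonincreasing, and $h(\nu t)\le\nu^{-1}(1+\ln\nu)^2h(t)$ for $\nu\ge1$. The substitution $s=\nu t$ yields
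\begin{equation}\label{S}
Sh\le ch,\qquad S(t^{-1/2})=\pi t^{-1/2}.
\end{equation}

In the rest of this section $0<\eps\le1$, $u_a\in\cC([1,\infty),H^2)\cap\cC^1([1,\infty),L^2)$, and $A_a$ is real and divergence free. We assume that for $t\ge1$ and $2\le r\le4$,
\begin{gather}
\|u_a\|_3\le\eps t^{-1/2},\qquad\|\nabla u_a\|_4\le(\eps+Ch)t^{-3/4},\label{H1}\\
\|\partial^ku_a;W^1_r\|\le Ct^{-\delta(r)},\qquad\|u_a;W^1_\infty\|\le Ct^{-3/2},\label{H2}\\
\|\partial^kA_a\|_\infty\le Ct^{-1},\label{H3}\\
t\|\partial^kR_1\|_2+t^{3/4}\|R_2;W^1_{4/3}\|+t^{3/2}\|R_2\|_2\le Ch.\label{H4}
\end{gather}

Let $z=(v,B)$, with $B$ real and divergence free. We write $u=u_a+v$, $A=A_a+B$, $\cH=\cH(u,A)$ and $j=j(u,A)$. A star refers to a second pair $z_*$, and $\cH_a$, $j_a$ correspond to $z=0$. Our two norms, both functions of $t$, are
\begin{align*}
|z|_0&=\|v\|_2+t^{1/4}\|B\|_4,\\
|z|_1&=\|v;H^2\|+\|\partial_tv\|_2+t^{1/4}\big(\|B;W^1_4\|+\|\partial_tB\|_4\big).
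\end{align*}
We have the identities
\begin{align}
(\cH-\cH_*)f&=i(B-B_*)\cdot\nabla_{(A+A_*)/2}f+g\big(\Re(\bar v-\bar v_*)(u+u_*)\big)f,\label{dH}\\
j-j_*&=P\big(\Im(\bar v-\bar v_*)\nabla_{A_*}(u+u_*)-(B-B_*)|u|^2\big).\label{dj}
\end{align}
The second holds because the cross terms $\Im(\bar u\nabla_{A_*}u_*-\bar u_*\nabla_{A_*}u)=\nabla\Im\bar uu_*$ are annihilated by $P$. We shall use freely the embeddings $H^2\subset W^1_4\subset L^\infty$ and the boundedness of $P$ in $L^{4/3}$. Since $g$ maps $L^{6/5}$ to $L^6$, we also have
\begin{equation}\label{HLS}
\|g(f_1f_2)f_3\|_2\le c\|f_1\|_2\|f_2\|_3\|f_3\|_3 .
\end{equation}

The basic estimate is the following.

\begin{lemma}\label{lip}
There is $T_0$, depending only on the data and on $\eps$, with the following property. Suppose that at some time $t\ge T_0$ both $z$ and $z_*$ satisfy
\begin{equation}\label{close}
\|v;H^2\|+\|B\|_4\le t^{-7/8},
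\end{equation}
and that $\|f-u_a;H^2\|\le t^{-7/8}$. Then
\begin{equation}\label{Lip}
t\|(\cH-\cH_*)f\|_2+t^{3/4}\|j-j_*\|_{4/3}\le c\eps|z-z_*|_0 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{H2}, $\|f;W^1_4\|\le Ct^{-3/4}$, so that
\[
\|Af\|_4\le\|A_a\|_\infty\|f\|_4+\|B\|_4\|f\|_\infty\le Ct^{-13/8}.
\]
Together with \eqref{H1}, this gives for $T_0$ large
\begin{equation}\label{same}
\|f\|_3\le2\eps t^{-1/2},\qquad\|\nabla_Af\|_4\le2\eps t^{-3/4},\qquad\|f\|_4^2\le\eps t^{-1/2}.
\end{equation}
In these bounds $f$ may be $u$ or $u_*$, and $A$ may be replaced by $A_*$ or $(A+A_*)/2$. Inserting them in \eqref{dH} \eqref{dj} and using \eqref{HLS} and H\"older's inequality, we obtain
\begin{align*}
\|(\cH-\cH_*)f\|_2&\le2\eps t^{-3/4}\|B-B_*\|_4+c\eps^2t^{-1}\|v-v_*\|_2,\\
\|j-j_*\|_{4/3}&\le c\eps t^{-3/4}\|v-v_*\|_2+c\eps t^{-1/2}\|B-B_*\|_4.\qedhere
\end{align*}
\end{proof}

We next take one derivative. Write
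\[
\cH=-\tfrac12\Delta+Q,\qquad Q=iA\cdot\nabla+\tfrac12A^2+g(|u|^2),\qquad G=(\cH-\cH_a)u_a .
\]
Differentiating the coefficients of $Q$ gives the operator $\partial Q=i(\partial A)\cdot\nabla_A+\partial g(|u|^2)$.

\begin{lemma}\label{der}
Let $T\ge T_0$ and $|z|_1\le t^{-7/8}$ on $I$. Then on $I$
\begin{gather}
\|Qf\|_2\le Ct^{-1}\|f;H^1\|,\qquad\|(\partial Q)f\|_2\le Ct^{-1}\|f;H^{7/4}\|,\label{Q}\\
\|\partial G\|_2\le t^{-1}\big(c\eps|z|_1+C|z|_0\big),\label{dG}\\
\|j-j_a;W^1_{4/3}\|\le Ct^{-3/4}\big(\|v;H^1\|+h\big).\label{dj1}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{H3}, $\|A\|_\infty+\|\partial A;L^4+L^\infty\|\le Ct^{-1}$. Splitting the kernel of $g$ at $|x|=t$ gives $\|g(\rho)\|_\infty\le t^{-1}\|\rho\|_1+t^{1/2}\|\rho\|_2$. For $\rho=\bar u\partial^ku$ we have $\|\rho\|_1\le C$ and
\[
\|\rho\|_2\le\|u\|_4\|\partial^ku_a\|_4+\|u\|_\infty\|\partial^kv\|_2\le Ct^{-3/2}.
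\]
Hence $\|\partial^kg(|u|^2)\|_\infty\le Ct^{-1}$, and \eqref{Q} follows because $H^{7/4}\subset W^1_4$.

Next,
\begin{align*}
\partial G={}&i\partial B\cdot\nabla_Au_a+2g(\Re\bar u\partial v)u_a\\
&+(\cH-\cH_a)\partial u_a+(B\cdot\partial A_a)u_a+2g(\Re\bar v\partial u_a)u_a .
\end{align*}
The first line is at most $c\eps t^{-1}|z|_1$ in $L^2$, by \eqref{HLS} and \eqref{same}. The second line contains no derivative of $z$. It is at most $Ct^{-1}|z|_0$, by \eqref{dH}, \eqref{HLS}, \eqref{H2} and \eqref{H3}. This proves \eqref{dG}.

Finally \eqref{dj} with $z_*=0$ reads
\begin{equation}\label{jja}
j-j_a=P\big(\Im\bar v\,(2\nabla_{A_a}u_a+\nabla_{A_a}v)-B|u|^2\big).
\end{equation}
The factor multiplying $\bar v$ is $O(t^{-3/4})$ in $W^1_4+H^1$, and multiplication by an $H^1$ function maps that space into $W^1_{4/3}$. The last term is bounded in $W^1_{4/3}$ by $c\|B;W^1_4\|\,\|u;W^1_4\|^2\le Ct^{-21/8}$. This proves \eqref{dj1}.
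\end{proof}

We come to the main result of this section.

\begin{proposition}\label{step1}
If \eqref{H1}--\eqref{H4} hold with $\eps$ a sufficiently small absolute constant, then the conclusions of Proposition \ref{main} hold.
\end{proposition}

\begin{proof}
Let $\cR$ be the set of $z\in\cC(I,L^2\oplus L^4)$, with $B$ real and divergence free, such that
\[
|z|_0\le Nh,\qquad|z|_1\le Kh\qquad\text{almost everywhere in }I .
\]
The constants $N$ and $K$ are fixed below, in that order. We then take $T\ge T_0$ so large that $Kh\le t^{-7/8}$ on $I$. Lemmas \ref{lip} and \ref{der} thus apply on $\cR$, with constants independent of $N$, $K$ and $T$. By weak lower semicontinuity of norms, the bounds not involving $\partial_t$ hold at every time, and $\cR$ is complete for the distance
\[
d(z,z_*)=\sup_{t\in I}t^{1/2}|z-z_*|_0 .
\]
For $z\in\cR$ we shall define $z'=\phi(z)=(u'-u_a,B')$ by
\begin{equation}\label{phi}
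i\partial_tu'=\cH u',\qquad\lim_{t\to\infty}\|u'-u_a\|_2=0,\qquad B'=Ef_2,
\end{equation}
where $f_2=j-j_a-R_2$. We also put $f_1=G-R_1=(\cH-i\partial_t)u_a$. A fixed point of $\phi$ solves \eqref{MS}.

\medskip\noindent\emph{(a) The map $\phi$ is well defined and preserves $\cR$.}
By \eqref{Q} and the Kato-Rellich theorem, $\cH$ satisfies the hypotheses of Lemma \ref{classical} (1). For $n>T$ let $u_n$ solve $i\partial_tu_n=\cH u_n$ with $u_n(n)=u_a(n)$. Then $v_n=u_n-u_a$ satisfies
\begin{equation}\label{vn}
i\partial_tv_n=\cH v_n+f_1,\qquad v_n(n)=0 .
\end{equation}
By \eqref{Lip} with $z_*=0$ and by \eqref{H4},
\[
t\|f_1\|_2+t^{3/4}\|f_2\|_{4/3}\le(c\eps N+C)h .
\]
It follows from \eqref{L2}--\eqref{S} that $|(v_n,B')|_0\le(c\eps N+C)h$ on $[T,n]$. We require $c\eps\le1/2$ and take $N=2C$, so that $|(v_n,B')|_0\le Nh$. From now on $N$ is absorbed in $C$.

Let $K_n$ be the maximum of $h^{-1}(\|v_n;H^2\|+\|\partial_tv_n\|_2)$ on $[T,n]$. By interpolation, $\|v_n;H^{7/4}\|\le CK_n^{7/8}h$ there. Apply \eqref{L2} to the difference quotient $\tau^{-1}(v_n(\cdot+\tau)-v_n)$, use \eqref{Q}, and let $\tau\downarrow0$. This gives
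\[
\|\partial_tv_n(t)\|_2\le\|f_1(n)\|_2+\int_t^n\big(Cs^{-1}\|v_n;H^{7/4}\|+\|\partial_tf_1\|_2\big)\,ds ,
\]
where $\|\partial_tf_1\|_2\le(c\eps K+C)s^{-1}h$ by \eqref{dG} and \eqref{H4}. The equation \eqref{vn} also gives
\[
\|\Delta v_n\|_2\le2\|\partial_tv_n\|_2+C\|v_n;H^1\|+Ch .
\]
Therefore $K_n\le c\eps K+C+CK_n^{7/8}$, and so $K_n\le c\eps K+C$ by Young's inequality.

For $m>n$, the $L^2$ norm of $u_m-u_n$ is constant in time and equals $\|v_m(n)\|_2\le Nh(n)$. Hence $u_n$ converges in $L^2$, uniformly on $I$, to some $u'$, and $u'(T)\in H^2$ by the bound on $K_n$. By conservation of the $L^2$ norm, $u'$ is the solution given by Lemma \ref{classical} (1) with that value at time $T$. It is the only solution of \eqref{phi}, for the same reason. The bounds on $v_n$ pass to $u'-u_a$ by weak convergence.

As regards $B'$, it is real and divergence free, like $f_2$. Since $\|v;H^1\|\le CK^{1/2}h$, the estimates \eqref{dj1}, \eqref{H4}, \eqref{E} and \eqref{S} give $t^{1/4}\|\partial B'\|_4\le C(1+K^{1/2})h$. In particular $B'\in\cC(I,L^4)$. Altogether
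\[
|z'|_0\le Nh,\qquad|z'|_1\le(c\eps K+C+CK^{1/2})h .
\]
Thus $z'\in\cR$ if $c\eps\le1/2$ and $K$ is large enough. From now on $K$ is also absorbed in $C$.

\medskip\noindent\emph{(b) Contraction.}
For $z,z_*\in\cR$ we have
\[
i\partial_t(u'-u'_*)=\cH(u'-u'_*)+(\cH-\cH_*)u'_*,\qquad B'-B'_*=E(j-j_*),
\]
and $u'-u'_*$ tends to zero in $L^2$. By \eqref{L2}, \eqref{E} and Lemma \ref{lip} with $f=u'_*$,
\begin{equation}\label{contr}
|z'-z'_*|_0\le c\eps\,S|z-z_*|_0 .
\end{equation}
By \eqref{S}, $\phi$ is a contraction for $d$ if $\pi c\eps\le1/2$. This is the last condition on $\eps$. Let $z$ be the fixed point. By (a), $v\in\cC(I,H^2)\cap\cC^1(I,L^2)$.

\medskip\noindent\emph{(c) The remaining estimates.}
The bounds on $B$ required in $X(I)$ follow from $|z|_1\le Kh$ and $\int_t^\infty s^{-1}h^4\le ch(t)^4$. Next $(i\partial_t+\frac12\Delta)v=Qv+f_1$, and $\|Qv+f_1;H^1\|\le Ct^{-1}h$ by \eqref{Q}, \eqref{dG} and \eqref{H4}. Lemma \ref{classical} (3), applied to $v$ and $\nabla v$, gives $\|v;L^{8/3}(J,W^1_4)\|\le Ch(t)$. Hence $z\in X(I)$.

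By \eqref{jja} and \eqref{H2}--\eqref{H4}, $\|f_2\|_2\le Ct^{-3/2}h+C\|v;W^1_4\|^2$. By H\"older's inequality in time,
\[
\int_t^{2t}\|f_2\|_2\le Ct^{-1/2}h(t)+Ct^{1/4}h(t)^2\le Ct^{-1/2}h(t).
\]
Summing over the intervals $[2^nt,2^{n+1}t]$, we get $\|f_2;L^1(J,L^2)\|\le Ct^{-1/2}h(t)$. Since $B=Ef_2$, this implies that $\nabla B,\partial_tB\in\cC(I,L^2)$ and that \eqref{energy} holds.

\medskip\noindent\emph{(d) Uniqueness.}
Let $z_*\in X(I)$ be another solution. The Sobolev inequality in time on $[t,t+1]$ shows that $B_*\in\cC(I,L^4)$ and $\|B_*(t)\|_4=O(h(t))$. Hence $d(z,z_*)<\infty$, and $z_*$ satisfies \eqref{close} for $t\ge T_*$, for some $T_*\ge T$. So \eqref{Lip} holds with $f=u_*$ for $t\ge T_*$. On $[T,T_*]$ it holds with some finite constant in place of $c\eps$, directly from \eqref{dH} and \eqref{dj}.

In particular $\|j-j_*\|_{4/3}=O(t^{-5/4})$, and Lemma \ref{wave} gives $B-B_*=E(j-j_*)$. The derivation of \eqref{contr} now applies with $z'=z$ and $z'_*=z_*$. For $m=|z-z_*|_0$ it gives $m\le c\eps Sm$ on $[T_*,\infty)$, so that $m=0$ there by \eqref{S}. On $[T,T_*]$ it then gives, for some finite $C_*$,
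\[
m(t)\le C_*\int_t^{T_*}(s-t)^{-1/2}m(s)\,ds .
\]
Going down from $T_*$ in steps of length $(4C_*)^{-2}$, we find $m=0$ on $I$.
\end{proof}

\section{Estimates of the asymptotic functions and end of the proof}

We now assume the hypotheses of Proposition \ref{main} and verify \eqref{H1}--\eqref{H4}. We start with the potentials and the phase.

\begin{lemma}\label{pot}
The estimate \eqref{H3} holds, and $\|\partial^k(x\cdot A_0)\|_\infty\le Ct^{-1}$. Furthermore
\begin{equation}\label{psi}
|\psi|\le C\jx,\qquad\nabla\psi,\ \nabla^2\psi\in L^\infty,\qquad\nabla^3\psi\in L^2 .
\end{equation}
\end{lemma}

\begin{proof}
Kirchhoff's formula gives the classical bound \cite{St2}
\[
\|\cos\omega t\,f_0+\omega^{-1}\sin\omega t\,f_1\|_\infty\le ct^{-1}\big(\|\nabla^2f_0\|_1+\|\nabla f_1\|_1\big)
\]
for $f_0\in L^3$ and $f_1\in L^{3/2}$. We apply it to $A_0$, $\nabla A_0$ and $\partial_tA_0$. The data of the last two belong to $L^3\oplus L^{3/2}$ by Sobolev's inequality. If $Y$ is a divergence free solution of $\Box Y=0$, then $\Box(x\cdot Y)=-2\nabla\cdot Y=0$. The same bounds therefore hold for $x\cdot A_0$.

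Since $\jx w\in H^3$, we have $\jx^2|w|^2\in L^1\cap H^3$. Let $m=Px|w|^2$. Then $m\in H^3$. Also $x\cdot m\in H^3$, because the gradient of the symbol of $P$ is $O(|\xi|^{-1})$, which is locally square integrable, and $F(x|w|^2)$ is bounded. The source $f(s)=s^{-3}D_0(s)m$ of $A_1$ thus satisfies
\[
\|\nabla^pf(s)\|_2\le Cs^{-3/2-p},\qquad\|\nabla^p(x\cdot f(s))\|_2\le Cs^{-1/2-p}\qquad(0\le p\le3).
\]
By the first bound, the integral $A_1=Ef$ converges in $\dot H^1\subset L^6$, and $\|\nabla^p\partial A_1\|_2\le Ct^{-1/2-p}$. The inequality $\|Y\|_\infty^2\le c\|\nabla Y\|_2\|\nabla^2Y\|_2$ for $Y\in L^6$ then gives $\|\partial^kA_1\|_\infty\le Ct^{-1-k}$. This proves \eqref{H3}.

By the above remark on divergence free waves, $x\cdot\omega^{-1}\sin(\omega\tau)f=\omega^{-1}\sin(\omega\tau)(x\cdot f)$. Hence $\nabla(x\cdot A_1)=E\nabla(x\cdot f)$, where the integral converges in $\dot H^1$. The second bound, with $1\le p\le3$, gives $\nabla(x\cdot\widetilde A_1)\in L^6$ and $\nabla^2(x\cdot\widetilde A_1)\in H^2$. The function $g(|w|^2)$ has the same two properties, since $|w|^2\in H^3$. So does $\psi$, and \eqref{psi} follows by Sobolev embedding.
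\end{proof}

We turn to $u_a$. Direct computation gives
\begin{equation}\label{comm}
\begin{split}
\nabla MD&=MD\,(ix+t^{-1}\nabla),\\
\partial_tMD&=MD\,\big(\partial_t-\tfrac i2x^2-t^{-1}(x\cdot\nabla+\tfrac32)\big).
\end{split}
\end{equation}
In particular
\begin{equation}\label{y}
\nabla u_a=i(x/t)u_a+y,\qquad (x/t)u_a=MD(xW),\qquad y=t^{-1}MD\nabla W .
\end{equation}

\begin{lemma}\label{schr}
The function $u_a$ has the regularity assumed in Section 2 and satisfies \eqref{H1} and \eqref{H2}. Furthermore
\begin{equation}\label{yest}
\|\partial^ky\|_2+t^{-1}\|\partial^kMD\Delta W\|_2\le Ch .
\end{equation}
\end{lemma}

\begin{proof}
Since $\|MDf\|_r=t^{-\delta(r)}\|f\|_r$, \eqref{comm} implies
\begin{equation}\label{br}
\begin{gathered}
\|\partial^kMDf\|_r\le ct^{-\delta(r)}[f]_r,\\
[f]_r=\|\jx^2f\|_r+t^{-1}\|\jx\nabla f\|_r+\|\partial_tf\|_r .
\end{gathered}
\end{equation}
We have $w\in H^{1,3}\cap H^{3,1}$, and hence $w\in H^{2,2}$ by interpolation. Put $\ell=2+\ln t$. By \eqref{psi} and the Leibniz rule,
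\begin{equation}\label{W}
\|\jx^q\nabla^pW\|_2\le C\ell^p\qquad(0\le p,q\le3,\quad p+q\le4).
\end{equation}
The only term with an unbounded derivative of $\psi$ is $\jx^qw\nabla^3\psi$ with $q\le1$, and it is in $L^2$ because $\jx w\in L^\infty$.

Let $2\le r\le4$. Sobolev's inequality and \eqref{W} give $\|\jx^{3-p}\nabla^pW\|_r\le C\ell^{p+1}$ for $p=1,2$, while $\|\jx^3W\|_r=\|\jx^3w\|_r\le C$. From $\partial_tW=-it^{-1}\psi W$ and \eqref{psi} we get
\[
|\partial_t\nabla^pW|\le Ct^{-1}\jx\sum_{p'\le p}|\nabla^{p'}W|\qquad(p\le2).
\]
It follows that
\begin{align*}
[W]_r+[xW]_r&\le C(1+t^{-1}\ell^2)\le C,\\
[\nabla W]_r+[\Delta W]_2&\le C(\ell^2+t^{-1}\ell^3)\le C\ell^2 .
\end{align*}
By \eqref{y} and \eqref{br}, this gives the first part of \eqref{H2}, the bound $\|\partial^ky\|_r\le Cht^{-\delta(r)}$, and \eqref{yest}. Then \eqref{H1} follows from $\|u_a\|_3=t^{-1/2}\|w\|_3$ and $\|\nabla u_a\|_4\le t^{-3/4}\|xw\|_4+\|y\|_4$. The second part of \eqref{H2} follows from $\jx w\in L^\infty$ and $\|\nabla W\|_\infty\le C\ell^3$.

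Finally, \eqref{comm} expresses $u_a$, $\partial_tu_a$ and $\nabla^2u_a$ as the strongly continuous unitary family $MD$ applied to functions that are continuous in $t$ with values in $L^2$, by dominated convergence. This gives the regularity.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
By Proposition \ref{step1} and Lemmas \ref{pot} and \ref{schr}, only \eqref{H4} remains to be checked. From \eqref{comm} and the definition of $\psi$,
\begin{align*}
(i\partial_t+\tfrac12\Delta)u_a&=MD\big(t^{-1}\psi W+\tfrac12t^{-2}\Delta W\big)\\
&=\big(g(|u_a|^2)-(x/t)\cdot A_1\big)u_a+\tfrac12t^{-2}MD\Delta W .
\end{align*}
From \eqref{Aa}, $\Box A_a=P(x/t)|u_a|^2$. Substituting \eqref{y} in the definitions of the remainders, we obtain
\begin{align*}
R_1&=\tfrac12t^{-2}MD\Delta W+t^{-1}(x\cdot A_0)u_a-iA_a\cdot y-\tfrac12A_a^2u_a,\\
R_2&=-P\Im\bar u_a(y-iA_au_a).
\end{align*}
By Lemmas \ref{pot} and \ref{schr}, each of the four terms of $R_1$ is $O(t^{-1}h)$ in $L^2$, together with its first derivatives in space and time. The same lemmas give $\|y-iA_au_a;H^1\|\le Ch$. Therefore
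\begin{gather*}
\|R_2;W^1_{4/3}\|\le Ch\|u_a;W^1_4\|\le Ct^{-3/4}h,\\
\|R_2\|_2\le Ch\|u_a\|_\infty\le Ct^{-3/2}h .
\end{gather*}
This proves \eqref{H4}.
\end{proof}

\end{document}
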